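# The Madiman–Tetali inequalities by normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madiman and Tetali bounded the value of a submodular function on its ground set above and below by fractional sums of conditional values. We give a short, self-contained proof of both bounds at once. The function may be assumed to vanish on initial segments, and then both bounds follow from the fact that it is nonnegative. The proof uses no chain rule, interchange of sums, uncrossing or convexity theorem. It also uses the smallest possible number of instances of submodularity.

## 1. The theorem and its known proofs

Write $[k]=\{1,\dots,k\}$, and call $[0]=\emptyset,[1],\dots,[n]$ the *initial segments*. A function $f:2^{[n]}\to\mathbb R$ is *submodular* if
$$f(A)+f(B)\ge f(A\cup B)+f(A\cap B)\qquad\text{for all }A,B\subseteq[n].$$
For disjoint sets $s,t$, put $f(s\mid t)=f(s\cup t)-f(t)$.

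Let $\mathcal C$ be a finite collection of subsets of $[n]$, with repetitions allowed. A weighting $\gamma:\mathcal C\to[0,\infty)$ is a *fractional partition* if, for every $j\in[n]$, the sets containing $j$ have total weight $1$. It is a *fractional covering* if these totals are all at least $1$, and a *fractional packing* if they are all at most $1$.

Empty members of $\mathcal C$ contribute zero to the bounds below, so we discard them. For nonempty $s$, put
$$s_*=[\min s-1],\qquad s^*=[\max s]\setminus s .$$
These are the sets written ${<}s$ and $s^c\setminus{>}s$ in [1].

**Theorem 1** (Madiman–Tetali [1, Theorem I]). *If $f$ is submodular, $f(\emptyset)=0$, and $\gamma$ is a fractional partition, then*
$$\sum_{s\in\mathcal C}\gamma(s)\,f(s\mid s^*)\;\le\; f([n])\;\le\;\sum_{s\in\mathcal C}\gamma(s)\,f(s\mid s_*). \tag{1}$$

The function need not be monotone or nonnegative, and the weights need not be rational. For entropy, (1) strengthens the inequalities of Han and Shearer.

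I know of three earlier approaches.

* **The chain rule.** The proof in [1] refines the proof of Shearer's inequality by Llewellyn and Radhakrishnan [2], which a 2026 survey calls the "book" proof [3]. It first establishes a chain rule and a conditioning lemma. It then expands each conditional term into a sum, compares the summands, interchanges the two summations and recombines. This is done separately for each bound. Balister and Bollobás [4, §4] state the two termwise comparisons as a "box theorem". Jakhar, Kurri, Chillara and Prabhakaran [5] use the same expansion to compute the gap in the upper bound for entropy. This is the simplest earlier self-contained proof that I know.

* **Uncrossing.** Balister and Bollobás [4, §4] repeatedly replace two non-nested sets by their union and intersection. They prove termination with a potential function, identify the final chain, and apply the result to one multiset for each bound. They state this for entropy and integer multiplicities, but use only submodularity.

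* **Convexity.** Uncrossing can be replaced by Lovász's theorem that the Choquet extension of a submodular function is convex [6]. Hadas and Peled [7, Appendix B] prove a generalized Shearer inequality this way. The work then lies in the quoted theorem.

**What is new.** The contribution is a reduction that turns both halves of (1) into a single statement about signs (Section 2). Section 4 shows that the resulting proof is optimal in one precise sense. For $n\ge2$ it needs $3\cdot2^{n-2}-n-1$ instances of submodularity, and no smaller set of homogeneous linear inequalities implies (1) for all $\gamma$.

The two ingredients are classical. Adding a modular function is a standard device, used for example in [8] for balanced entropy inequalities. The last step of the proof is a normalized form of the induction behind the greedy algorithm of Edmonds [9] and the marginal vectors of Shapley [10]; see [11, Chapter 44]. In [1, §X], that circle of ideas is credited only with the weaker, unconditioned inequality. To my knowledge, the proof of (1) below has not been recorded. It relies on none of the cited results.

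## 2. The proof

Adding a constant $c$ to $f(A)$ for every $A\ni j$ changes both sides of the submodular inequality equally. It also adds $c$ to each of the three members of (1): the conditional values with $j\in s$ rise by $c$ and have total weight $1$, and the others do not change. Doing this for $j=1,\dots,n$ in turn, we may assume that **$f$ vanishes on all initial segments**.

Since $s\cup s^*$ and $s_*$ are initial segments, (1) now reads
$$-\sum_{s\in\mathcal C}\gamma(s)\,f(s^*)\;\le\;0\;\le\;\sum_{s\in\mathcal C}\gamma(s)\,f(s\cup s_*). \tag{2}$$
This holds because **$f$ is nonnegative**. Indeed $f(\emptyset)=0$, and if $k=\max A$, then by induction on $|A|$,
$$f(A)=f(A)+f([k-1])\;\ge\; f([k])+f(A\setminus\{k\})\;\ge\;0. \qquad\blacksquare \tag{3}$$

This is the whole proof of Theorem 1. Nothing below is needed for it.

## 3. Coverings and packings

The same argument gives the variant used for discrete entropy in [1].

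Step $j$ of the normalization does not affect $[0],\dots,[j-1]$. So the constants $c_j$ that it adds are determined by $f([j])+c_1+\dots+c_j=0$, where $f$ is the original function. The normalized function is therefore
$$g(A)=f(A)+\sum_{j\in A}c_j,\qquad c_j=f([j-1])-f([j]). \tag{4}$$

**Corollary 2** ([1, Corollary I]). *Let $f$ be submodular with $0=f([0])\le f([1])\le\dots\le f([n])$. Then the upper bound in (1) holds for every fractional covering, and the lower bound holds for every fractional packing.*

*Proof.* Here $c_j\le0$. Let $d_j$ be the total weight of the sets containing $j$. Step $j$ adds $c_j$ to the middle member of (1) and $d_jc_j$ to each outer member. It can therefore only tighten the upper bound when $d_j\ge1$, and only tighten the lower bound when $d_j\le1$. After all $n$ steps we reach (2), which by (3) holds for any nonnegative weights. ∎

Taking $f(A)=H(X_A)$ in Corollary 2, and $f(A)=h(X_A)$ in Theorem 1, gives the discrete and differential entropy inequalities of [1, Theorem I′].

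## 4. In what sense the proof is simpler

The chain-rule proof is already short, so we compare the self-contained proofs directly.

| | Chain rule [1] | Uncrossing [4] | Section 2 |
|---|---|---|---|
| Preparation | conditioning lemma; chain rule and its conditional form | termination; identification of the final chain | normalization |
| Main step | expand, compare, interchange sums, recombine | build a multiset and find its compression | the induction (3) |
| Second bound | second computation | second multiset | no further work |
| Real weights | direct | needs a further step | direct |

Simplicity is partly a matter of judgement, but one aspect of it can be measured. Fix $n\ge2$ and the order on $[n]$. How many instances of submodularity are needed to derive (1) for all fractional partitions?

Let $\mathcal D$ be the family of sets $A\subseteq[n]$ that are not initial segments and satisfy $1\in A$ or $n\notin A$. Three quarters of all subsets satisfy the latter condition, including all $n+1$ initial segments. Hence
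$$|\mathcal D|=3\cdot2^{n-2}-n-1 .$$
Let $V$ be the vector space of all functions $f:2^{[n]}\to\mathbb R$ with $f(\emptyset)=0$, submodular or not. Call $f\in V$ *good* if it satisfies (1) for every collection $\mathcal C$ and every fractional partition $\gamma$.

**Proposition 3.**

1. *A function $f\in V$ is good if and only if its normalization $g$, defined by (4), is nonnegative on $\mathcal D$.*
2. *The $|\mathcal D|$ submodular inequalities for the pairs $\{A,[\max A-1]\}$, $A\in\mathcal D$, imply that $f\in V$ is good.*
3. *Let $\ell_1,\dots,\ell_m$ be linear functionals on $V$ such that the inequalities $\ell_i(f)\ge0$ together imply that $f$ is good. Then $m\ge|\mathcal D|$.*

*Proof.* (1) The passage from (1) to (2) did not use submodularity. So $f$ is good exactly when $g$ satisfies (2) for every fractional partition. Now $s\cup s_*$ always contains $1$, and $s^*$ never contains $n$. Each of these sets is thus an initial segment or a member of $\mathcal D$, which proves sufficiency.

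For necessity, partition $[n]$ into one block $s$ and singletons, all of weight $1$. The singletons contribute zero to (2), so $g(s\cup s_*)\ge0$ and $g(s^*)\ge0$. If $1\in A$, take $s=A$, so that $s\cup s_*=A$. If $n\notin A$, take $s=[n]\setminus A$, so that $s^*=A$.

(2) Normalization preserves each individual submodular inequality. If $A\in\mathcal D$, then $A\setminus\{\max A\}$ does not contain $n$, so it is an initial segment or lies in $\mathcal D$. The induction (3) therefore proves $g\ge0$ on $\mathcal D$ from the listed inequalities alone. Apply part 1.

(3) Suppose $m<|\mathcal D|$. Then some nonzero $f$ supported on $\mathcal D$ has $\ell_i(f)=0$ for all $i$. Both $f$ and $-f$ are good. Both vanish on initial segments, so each is its own normalization. By part 1, both are nonnegative on $\mathcal D$. Hence $f=0$, a contradiction. ∎

Part 1 shows that the sign condition on $\mathcal D$ is exactly the content of the theorem. Parts 2 and 3 show that (3) derives it from as few inequalities as possible.

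**The same count for the chain-rule proof.** Let $n\ge3$. For each $j\in s$, the proof in [1] uses
$$f\big(\{j\}\mid (s\cup s_*)\cap[j-1]\big)\;\ge\; f\big(\{j\}\mid[j-1]\big)\;\ge\; f\big(\{j\}\mid [j-1]\cup s^*\big).$$
The nontrivial left-hand inequalities are the instances of submodularity for the pairs $\{A,[\max A-1]\}$, where $1\in A$ and $A$ is not an initial segment. The nontrivial right-hand ones are those for the pairs $\{A,[\min([n]\setminus A)]\}$, where $n\notin A$ and $A$ is not an initial segment.

Each family has $2^{n-1}-n$ members. They share the $n-3$ pairs with $A=[j-1]\cup\{j+1\}$, $2\le j\le n-2$. That proof therefore uses $2^n-3n+3$ distinct instances. This exceeds the minimum by $2^{n-2}-2n+4$, which is positive for every $n\ge5$. The excess arises because the chain-rule proof uses a different family of inequalities for each bound, whereas (3) serves both.
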